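\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\Gin}{\Gamma^{inel}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{NUCLEAR CUTTING RULES FOR ANY NUMBER\\ OF PARTONS AND COLORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We extend the QCD cutting rules for the number $k$ of color--excited nucleons from a bare dipole at large $N_c$ to an arbitrary color--singlet projectile at any $N_c$, and derive their small--$x$ evolution. We prove a bound on the distribution of $k$ which does not depend on the projectile and is sharp at large $N_c$. It shows that, at every $x$ and $Q^2$, only a small fraction of inelastic events has $k\ll\sigma_0T$, where $\sigma_0$ is the cross section of a large dipole and $T$ is the nuclear thickness. The first moment of the distribution obeys the linear BFKL equation exactly in $N_c$, and its excess over the Glauber--AGK value survives evolution.
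\end{abstract}

\section{Introduction}

A small color dipole crosses a nucleus almost unnoticed until it exchanges one gluon with a nucleon. It is then an octet, and interacts strongly with the nucleons further along its path. Nikolaev and Sch\"afer \cite{NS,S} showed that for this reason the topological cross sections, with $k$ color--excited nucleons or cut Pomerons, differ from the Poisson form suggested by the AGK rules \cite{AGK,Glauber}. Their formula for deep inelastic scattering (DIS) holds for a bare $q\bar q$ pair, at $x\sim x_A=1/2R_Am_p$, and at leading order in $1/N_c$. The small--$x$ evolution was left open in \cite{NS}.

Evolution equations for $k$ cut Pomerons have since been derived at large $N_c$ \cite{LP,CGL}. They follow the AGK rules, and the recent solutions in \cite{CGL} start from a Poisson distribution, so the octet rescattering is absent from them. Semi--inclusive evolution at finite $N_c$ is known for a target which is left intact or summed over \cite{KLW}, but this does not resolve $k$.

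At small $x$ the photon contains many gluons, and at finite $N_c$ it can return to any of a large number of singlet states, some of them nearly transparent. This might restore the AGK hierarchy of topological cross sections. Our main result, eqs.~(\ref{main})--(\ref{cum}), proves that it does not, for any Fock state and any $N_c\ge2$. We also obtain the evolution of the full distribution, and solve it for the first moment.

We keep the approximations of \cite{NS,S}: partons move on straight lines through a dilute gas of uncorrelated nucleons, and the coupling to each nucleon is taken to two--gluon order. Thus $x$ must not be so small that a single nucleon saturates. We sum over the final states of the projectile. The number $k$ always counts nucleons, not produced gluons.

\section{Inelastic processes as color rotations of a multiparton state}

We write $N=N_c$, $d=N^2-1$ and $c=N/2C_F=N^2/d$. Take partons at impact parameters $\bb_i$, with color generators $t_i^a$, in an overall singlet state $\psi$. Their $S$--matrix on a nucleon at $\bw$ is \cite{NS}
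\[
1+iV_aJ^a(\bw)-\tfrac12J^a(\bw)J^a(\bw),\qquad J^a(\bw)=\sum_i\chi(\bb_i-\bw)\,t_i^a ,
\]
where $V_a$ excites the nucleon and $\langle V_a^\dagger V_b\rangle=\delta_{ab}$. Integration over $\bw$ gives the matrix
\begin{equation}
D_{ij}=\int d^2\bw\,\chi(\bb_i-\bw)\chi(\bb_j-\bw)=\frac{\sigma_0-\sigma(\br_{ij})}{2C_F},
\end{equation}
where $\sigma(\br)$ is the dipole cross section and $\br_{ij}=\bb_i-\bb_j$. This matrix is positive semidefinite, so $D_{ij}=\sum_\alpha\phi_\alpha(i)\phi_\alpha(j)$ with finitely many real vectors $\phi_\alpha$. Define
\begin{equation}
J_\alpha^a=\sum_i\phi_\alpha(i)t_i^a,\qquad
\Phi(X)=\sum_{\alpha,a}J_\alpha^aXJ_\alpha^a,\qquad K=\Phi(1).
\end{equation}
The operator $K$ is the inelastic cross section on one nucleon. It commutes with the total color charge, and hence with the projector $P$ on singlets.

In a slice of thickness $d\tau$, an excited nucleon puts one $J$ on each side of the cut, and elastic scattering puts $-K\,d\tau/2$ on either side. We give each excited nucleon a weight $z$, as in the theory of photon counting \cite{SD}. The generating function of the profile functions $\Gamma^{(k)}$, at thickness $T=T(\bb)$, is then
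\begin{equation}
\begin{gathered}
G(z)=\sum_{k\ge0}z^k\Gamma^{(k)}=\langle\psi|X(T)|\psi\rangle,\qquad X(0)=1,\\
\partial_\tau X=\cL_zX\equiv z\,\Phi(X)-\tfrac12\{K,X\}.
\end{gathered}
\label{master}
\end{equation}
For $z\ge0$ the map $e^{\tau\cL_z}$ preserves positivity: its expansion in $z$ consists of products of the positive maps $\Phi$ and $X\mapsto e^{-K\tau'/2}Xe^{-K\tau'/2}$. In particular $\Gamma^{(k)}\ge0$. Also $G(1)=1$, and
\[
\Gin=\sum_{k\ge1}\Gamma^{(k)}=1-\langle\psi|e^{-KT}|\psi\rangle .
\]

The eikonal $S$--matrix conserves the number and the positions of the partons. After the sum over final states, different Fock configurations therefore do not interfere, and radiation behind the target cancels by unitarity \cite{KLW}. For a physical projectile one averages (\ref{master}) over singlet configurations, with nonnegative weights that contain all the dependence on $x$ and $Q^2$. A short--distance cutoff makes the number of partons finite; none of our bounds depends on it.

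For a bare dipole, $X=g_1P+g_8(1-P)$. With $\sigma=\sigma(\br)$ and the octet cross section $\sigma_8=c\sigma_0-\sigma/d$, eq.~(\ref{master}) reads
\[
\partial_\tau g_1=-\sigma g_1+z\sigma g_8,\qquad
\partial_\tau g_8=-\sigma_8g_8+z\Big[\frac\sigma d\,g_1+\Big(\sigma_8-\frac\sigma d\Big)g_8\Big].
\]
The color factors are those of Appendix A of \cite{NS}; see also \cite{Arleo} for the case $z=1$. The solution is
\begin{equation}
G(z)=e^{-pT}\Big[\cosh\Delta T+\frac{p-(1-z)\sigma}{\Delta}\sinh\Delta T\Big],
\label{dipole}
\end{equation}
where $2p=\sigma+(1-z)\sigma_8+z\sigma/d$ and $\Delta^2=(p-\sigma)^2+z^2\sigma^2/d$. For $N\to\infty$,
\begin{equation}
G(z)=e^{-\sigma T}+z\sigma\int_0^Td\tau\,e^{-\sigma\tau}e^{-(1-z)\sigma_0(T-\tau)} ,
\label{largeN}
\end{equation}
and the coefficients of $z^k$ give the Nikolaev--Sch\"afer result.\footnote{In the notation of \cite{S} they are $\sigma T\,w_{k-1}(2\nu_A)\,e^{\lambda}\gamma(k,\lambda)/\lambda^k$. The factor $e^{-2\nu_A}$ printed there should read $e^\lambda$.}

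\section{Opacity of colored states and regeneration of singlets}

For many partons $\cL_z$ cannot be diagonalized in closed form. We replace its spectrum by two operator inequalities.

\emph{A colored state cannot be transparent.} Let $E_{pq}=E_{qp}^\dagger$ be the usual ladder generators, with $[E_{pq},E_{qp}]=E_{pp}-E_{qq}$, and put $E^\alpha_{pq}=\sum_i\phi_\alpha(i)E_{pq}^{(i)}$. Dropping from $K$ the squares of the diagonal generators, and then the positive operators $E^\alpha_{qp}E^\alpha_{pq}$, we find
\begin{align*}
K&\ge\frac12\sum_\alpha\sum_{p<q}\{E^\alpha_{pq},E^\alpha_{qp}\}
\ge\frac12\sum_\alpha\sum_{p<q}[E^\alpha_{pq},E^\alpha_{qp}]\\
&=\frac{\sigma_0}{4C_F}\sum_{p<q}\sum_i\big(E^{(i)}_{pp}-E^{(i)}_{qq}\big).
\end{align*}
Only the total charge remains, because $\sum_\alpha\phi_\alpha(i)^2=\sigma_0/2C_F$ is the same for all partons. This is a version for color densities of the uncertainty relation for group generators \cite{DF}.

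Each eigenspace of $K$ consists of complete multiplets, so it suffices to evaluate the inequality on a state of highest weight $\lambda_1\ge\dots\ge\lambda_N$. Keeping only the pairs with $p=1$ or $q=N$ gives
\[
\sum_{p<q}(\lambda_p-\lambda_q)\ge(N-1)(\lambda_1-\lambda_N).
\]
Since the partons can form a singlet, all their multiplets have zero $N$--ality. The integer $\lambda_1-\lambda_N$ vanishes only for the singlet. It equals one only for the antisymmetric tensors of rank $1,\dots,N-1$, whose $N$--ality is not zero. Hence it is at least two for every other multiplet that occurs, and
\begin{equation}
K\ge\sigma_*(1-P),\qquad\sigma_*=\frac{N}{N+1}\,\sigma_0 .
\label{opaque}
\end{equation}
No arrangement of partons can screen an octet charge below $\frac34\sigma_0$ at $N=3$.

\emph{Transparent singlets are rarely regenerated.} Let $h$ be a real function with $s\,h(s)\le M$ for all $s>0$, where $M\ge0$. We show that
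\begin{equation}
\Phi\big(P\,h(K)\big)\le\frac Md\,(1-P).
\label{regen}
\end{equation}
For any two singlets $\eta,\eta'$, Schur's lemma gives
\begin{equation}
\langle\eta|J_\alpha^aJ_\beta^b|\eta'\rangle=\frac{\delta^{ab}}d\sum_e\langle\eta|J_\alpha^eJ_\beta^e|\eta'\rangle .
\label{schur}
\end{equation}
Now fix the color index $a$. The operators $J_\alpha^a$ with different $\alpha$ commute, being combinations of the commuting $t_i^a$. For any family of singlets $\eta_\alpha$, the Cauchy--Schwarz inequality and (\ref{schur}) therefore give
\begin{align}
\Big\|\sum_\alpha J_\alpha^a\eta_\alpha\Big\|^2
&=\sum_{\alpha,\beta}\langle J_\beta^a\eta_\alpha|J_\alpha^a\eta_\beta\rangle\nonumber\\
&\le\sum_{\alpha,\beta}\|J_\beta^a\eta_\alpha\|^2
=\frac1d\sum_\alpha\langle\eta_\alpha|K|\eta_\alpha\rangle .
\label{swap}
\end{align}
(A similar exchange of indices bounds the divergence operator in Gaussian analysis \cite{Nualart}.)

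Let $P_+$ project on the singlets with $K>0$, and define the map
\[
B^a:\ (\eta_\alpha)\mapsto\sum_\alpha J_\alpha^aK^{-1/2}P_+\eta_\alpha .
\]
By (\ref{swap}), $\|B^a\|^2\le1/d$. The ranges of the $B^a$ consist of octet states, and by (\ref{schur}) they are mutually orthogonal. Thus
\[
\Phi(P_+K^{-1})=\sum_aB^aB^{a\dagger}\le\frac1d\,(1-P).
\]
States with $K=0$ are annihilated by every $J_\alpha^a$ and do not contribute to $\Phi$. Since $P_+h(K)\le MP_+K^{-1}$, eq.~(\ref{regen}) follows. It is an equality for a bare dipole with $h(s)=M/s$.

\section{Topological cross sections for an arbitrary Fock state}

Fix $0<z<1$ and put $\mu=(1-z)\sigma_*$ and $\epsilon=z/d$. We construct an operator $\bar X$ which bounds the solution of (\ref{master}) from above. Let
\begin{equation}
y(\tau)=\epsilon\int_0^1dv\,v^{\epsilon-1}e^{-\mu\tau(1-v)} .
\end{equation}
This function is decreasing and convex, with $y(0)=1$ and $y\ge e^{-\mu\tau}$. Writing it as $\epsilon\tau^{-\epsilon}e^{-\mu\tau}\int_0^\tau du\,u^{\epsilon-1}e^{\mu u}$, one sees that
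\begin{equation}
y'=-\mu y+\epsilon\,\frac{1-y}{\tau}.
\label{ode}
\end{equation}
Next let
\begin{equation}
g_\tau(s)=e^{-s\tau}+z\int_0^\tau du\,s\,e^{-su}y(\tau-u),
\label{gdef}
\end{equation}
which obeys $\partial_\tau g_\tau=s(zy-g_\tau)$. With $h_\tau(s)=g_\tau(s)-y(\tau)$ we take
\[
\bar X(\tau)=P\,g_\tau(K)+(1-P)\,y(\tau)=y(\tau)+P\,h_\tau(K).
\]
Then $\bar X(0)=1$ and $\Phi(\bar X)=yK+\Phi(Ph_\tau(K))$. The last term has no singlet block, because $PJ_\alpha^aP=0$. On singlets, therefore,
\[
\cL_z\bar X=K\big(zy-g_\tau(K)\big)=\partial_\tau\bar X .
\]

On the other states we need a bound on $s\,h_\tau(s)$. Replace $z$ by one in (\ref{gdef}), which increases $g_\tau$, and integrate by parts. This gives
\[
s\,h_\tau(s)\le\int_0^\tau du\,s\,e^{-su}\,|y'(\tau-u)|\le\frac{1-y(\tau)}\tau .
\]
The second step is Chebyshev's integral inequality: the mean of the product of a decreasing and an increasing function is at most the product of their means. Here $se^{-su}$ decreases with $u$, and $|y'(\tau-u)|$ increases by convexity. Eqs.~(\ref{opaque}), (\ref{regen}) and (\ref{ode}) now give, on non--singlet states,
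\[
\cL_z\bar X=-(1-z)yK+z\,\Phi(Ph_\tau(K))\le-\mu y+\epsilon\,\frac{1-y}\tau=\partial_\tau\bar X .
\]
All these operators commute with $P$. Hence $\partial_\tau\bar X-\cL_z\bar X\ge0$ on the whole color space, and
\[
\bar X(T)-X(T)=\int_0^Td\tau\,e^{(T-\tau)\cL_z}\big(\partial_\tau\bar X-\cL_z\bar X\big)\ge0 .
\]
For a singlet $\psi$ this means
\[
G(z)-\Gamma^{(0)}\le z\int_0^Tdu\,\langle\psi|Ke^{-Ku}|\psi\rangle\,y(T-u).
\]
The first factor decreases with $u$ and integrates to $\Gin$, while the second increases. Using Chebyshev's inequality once more, we arrive at our main result:
\begin{equation}
\boxed{\ \sum_{k\ge1}z^k\,\Gamma^{(k)}\le z\,H\,\Gin,\qquad
H={}_2F_2\Big(1,1;\,2,1+\frac z{N^2-1};\,-\xi\Big)\ }
\label{main}
\end{equation}
with $\xi=(1-z)\sigma_*T$. Here $H=T^{-1}\int_0^Ty\,d\tau$, and the hypergeometric form follows from $y=\sum_n(-\mu\tau)^n/(1+\epsilon)_n$.

The function $H$ knows nothing about the projectile, and (\ref{main}) is linear in the $\Gamma^{(k)}$. It therefore survives the average over Fock states. It holds at all $x\lesssim x_A$ and all $Q^2$ within the stated approximations, whether the gluon cloud is computed with fixed or running coupling. In DIS one may replace $\Gamma^{(k)}$ by the contribution $dF_2^{(k)}/d^2\bb$ to the structure function.

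Dividing (\ref{main}) by $z$ and letting $z\to0$ gives
\begin{equation}
\frac{\Gamma^{(1)}}{\Gin}\le\frac{1-e^{-\sigma_*T}}{\sigma_*T}.
\label{one}
\end{equation}
For higher $k$, integrate (\ref{ode}) from $0$ to $T$ and use $1-y\le\min(1,\mu\tau)$. For $\xi\ge1$ this yields $\xi H\le1+\epsilon(1+\ln\xi)$. Choose $z=1-1/j$, for which $z^{1-j}\le e$, and keep only the terms $k\le j$ in (\ref{main}). For $2\le j\le\sigma_*T$ we obtain
\begin{equation}
\frac1{\Gin}\sum_{k=1}^j\Gamma^{(k)}\le\frac{e\,j}{\sigma_*T}
\Big[1+\frac{1+\ln(\sigma_*T/j)}{N^2-1}\Big].
\label{cum}
\end{equation}
The fraction of inelastic events with $k\le j$ thus vanishes as $j/\sigma_0T\to0$, uniformly in the projectile.

For $N\to\infty$ one has $\sigma_*\to\sigma_0$ and $H\to(1-e^{-\xi})/\xi$. By (\ref{largeN}), a small dipole then attains (\ref{main}) for every $z$. At finite $N$, a small dipole gives the right side of (\ref{one}) with $c\sigma_0$ in place of $\sigma_*$. At $N=3$ the best possible constant in (\ref{one}) therefore lies between $\frac34\sigma_0$ and $\frac98\sigma_0$. We do not know whether the logarithm in (\ref{cum}) is needed.

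\section{Small--$x$ evolution of the cutting rules}

To evolve the distribution itself, we express (\ref{master}) through Wilson lines. Take two Gaussian white noises $A^a(\tau,\bw)$ and $A'^a(\tau,\bw)$ of unit strength, with
\[
\langle A^a(\tau,\bw)A'^b(\tau',\bw')\rangle=z\,\delta^{ab}\delta(\tau-\tau')\delta^2(\bw-\bw'),\qquad0\le z\le1 .
\]
This is Mehler's formula \cite{Nualart} used as a counting device. Scatterings in a Gaussian nucleus were counted for proton--nucleus collisions in \cite{BG}. Let
\[
U(\bb)={\rm P}\exp\Big[i\int_0^Td\tau\int d^2\bw\,\chi(\bb-\bw)A^a(\tau,\bw)\,t^a\Big],
\]
and build $U'$ from $A'$ in the same way. Denote by $S[U]$ the product of the $U(\bb_i)$, each in the representation of parton $i$. Averaging $S[U']^\dagger XS[U]$ over one slice gives $X+d\tau\,\cL_zX$. Since $S$ is a group representation,
\begin{equation}
G(z)=\big\langle\,\langle\psi|S[W]|\psi\rangle\,\big\rangle_{A,A'},\qquad W(\bb)=U'^\dagger(\bb)\,U(\bb).
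\label{W}
\end{equation}
So $G(z)$ is the \emph{elastic} $S$--matrix of the projectile on an auxiliary target with Wilson lines $W$.

Let $Y=\ln(x_A/x)$ and $\bar\alpha=\alpha_SN/\pi$. In the leading logarithmic approximation, the elastic $S$--matrix of a dipole with its gluon cloud obeys the Balitsky--JIMWLK equation as a functional of the Wilson lines, whatever their distribution \cite{BJ,KLW}. With $s_{12}={\rm tr}\,W(\bb_1)W^\dagger(\bb_2)/N$ we conclude that
\begin{equation}
\begin{gathered}
G(z;\br_{12},Y)=\langle s_{12}\rangle_Y,\\
\partial_Y\langle s_{12}\rangle_Y=\frac{\bar\alpha}{2\pi}\int d^2\bb_3\,\frac{r_{12}^2}{r_{13}^2r_{32}^2}\,\langle s_{13}s_{32}-s_{12}\rangle_Y ,
\end{gathered}
\label{evol}
\end{equation}
together with the usual equations for the higher correlators. This is the cutting rule at any $N$: one evolves the ensemble (\ref{W}) by the ordinary JIMWLK equation and expands the dipole in powers of $z$. The end points $z=0$ and $z=1$ are the target--elastic and target--inclusive averages of \cite{KLW}, where the evolution of products such as $U'^\dagger U$ was noted. The intermediate values of $z$ resolve $k$.

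To close the hierarchy at large $N$ we must check that the new ensemble factorizes. Write $A'=zA+\sqrt{1-z^2}\,A''$ with $A''$ independent of $A$. The gradient of $s_{12}$ with respect to $(A,A'')$ has four terms, one for each Wilson line. Each is a unit vector in the $(A,A'')$ plane times $\pm i\chi\,{\rm tr}(t^aV)/N$, with $V$ unitary. Since $\sum_a|{\rm tr}\,t^aV|^2\le N/2$, each has squared norm at most $\sigma_0T/(4C_FN)$. The Gaussian Poincar\'e inequality, which bounds a variance by the mean squared gradient, gives at $Y=0$
\[
\big\langle|s_{12}-\langle s_{12}\rangle|^2\big\rangle\le\frac{8\sigma_0T}{N^2-1}.
\]
Products of dipoles thus factorize for $N\to\infty$, and the hierarchy preserves this. Eq.~(\ref{evol}) becomes the Balitsky--Kovchegov equation \cite{BJ} for $G(z)$, that is
\begin{equation}
\partial_Y\Gamma^{(k)}_{12}=\frac{\bar\alpha}{2\pi}\int d^2\bb_3\,\frac{r_{12}^2}{r_{13}^2r_{32}^2}
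\Big[\sum_{j=0}^k\Gamma^{(j)}_{13}\Gamma^{(k-j)}_{32}-\Gamma^{(k)}_{12}\Big].
\end{equation}
These are the equations of \cite{LP,CGL}. When they are used to count excited nucleons, the initial condition must be (\ref{largeN}) rather than a Poisson distribution.

\section{Glauber--AGK vs.\ QCD at small $x$}

The Glauber--AGK prescription assigns a Poisson distribution to each eigenstate of $K$, so that $G_{AGK}=\langle e^{-(1-z)KT}\rangle$. It has the correct $\Gin$, but it predicts
\[
\Gamma^{(1)}_{AGK}/\Gin=\partial\ln\Gin/\partial\ln T ,
\]
which is close to one for weak scattering. For $N=3$ and, say, $\sigma_0T=8$, eq.~(\ref{one}) keeps the true ratio below $1/6$ for every projectile.

The first moment can be found exactly. From (\ref{master}),
\[
\sum_kk\,\Gamma^{(k)}=\int_0^Td\tau\,\langle\psi|e^{\tau\cL_1}(K)|\psi\rangle,\qquad
\cL_1X=-\tfrac12\sum_{\alpha,a}[J_\alpha^a,[J_\alpha^a,X]] ,
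\]
and $K=\sum_{ij}D_{ij}\,t_i\!\cdot\!t_j$. The sum $t_i^a+t_j^a$ commutes with $t_i\!\cdot\!t_j$ and with $t_i^a$. In the double commutator with $t_i\!\cdot\!t_j$ we may therefore replace $J_\alpha^a$ by $(\phi_\alpha(i)-\phi_\alpha(j))t_i^a$. Using $\sum_a[t^a,[t^a,t^b]]=Nt^b$ and $\sum_\alpha(\phi_\alpha(i)-\phi_\alpha(j))^2=\sigma(\br_{ij})/C_F$, we get
\[
\cL_1(t_i\!\cdot\!t_j)=-c\,\sigma(\br_{ij})\,t_i\!\cdot\!t_j .
\]
We integrate over $\tau$ and use $\sum_{ij}t_i\!\cdot\!t_j=0$ on singlets. The result is
\begin{equation}
\begin{gathered}
\sum_kk\,\Gamma^{(k)}=-\frac1{2C_F}\sum_{ij}\langle t_i\!\cdot\!t_j\rangle\,m(\br_{ij}),\\
m=\sigma T+(\sigma_0-\sigma)\int_0^Td\tau\,\big(1-e^{-c\sigma\tau}\big).
\end{gathered}
\label{mean}
\end{equation}
The free--nucleon cross section $\langle K\rangle$ is the same linear expression with $\sigma$ in place of $m$. Its average over the gluon cloud is, at any $N$, the solution $\sigma_Y(\br)$ of the dipole BFKL equation \cite{BFKL}. The weights in that average do not depend on the target. Hence \emph{the first moment is the BFKL solution $m_Y(\br)$ with initial condition $m$}, exactly in $N$ and to all orders in $T$.

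The AGK cancellation would give $T\sigma_Y$ instead. Absorptive corrections do cancel in the evolution, but they remain in the initial condition. Suppose that $0\le\sigma\le\sigma_0$. Then $\sigma T\le m\le\sigma T(1+c\sigma_0T/2)$. BFKL evolution preserves positivity, so at all $Y$
\begin{equation}
1\le R\equiv\frac{m_Y}{T\sigma_Y}\le1+\tfrac12c\,\sigma_0T .
\end{equation}

Evolution does not drive $R$ to one. Let $\sigma$ depend only on $r$ and vanish as $r^2$, up to logarithms. For $f=m$ or $\sigma$, and $0<{\rm Re}\,\gamma<1$,
\[
f_Y(r)=\int\frac{d\gamma}{2\pi i}\,\tilde f(\gamma)\,r^{2\gamma}e^{\bar\alpha Y\omega(\gamma)},\qquad
\tilde f(\gamma)=\int_0^\infty\frac{dr^2}{r^{2+2\gamma}}\,f(r),
\]
where $\omega(\gamma)$ is the BFKL eigenvalue. On a vertical contour $\tilde f$ is bounded, and ${\rm Re}\,\omega$ has a strict maximum on the real axis and falls to $-\infty$. Along the line $\ln(r_0^2/r^2)=\bar\alpha Y\omega'(\gamma)$, with any fixed $r_0$, the saddle point therefore gives
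\begin{equation}
\lim_{Y\to\infty}R=\frac{\tilde m(\gamma)}{T\tilde\sigma(\gamma)}>1 .
\end{equation}
A dipole of fixed size has $\gamma=1/2$, and the saturation line has $\gamma\approx0.63$.

As an example take $\sigma=\sigma_0(1-e^{-r^2/r_0^2})$. Eq.~(\ref{mean}) can be written as $m=\sigma_0\int_0^Tn_\tau\,d\tau+n_T/c$, with $n_\tau=1-e^{-c\sigma\tau}$. Rescaling $r^2$ and using dominated convergence, $\tilde n_\tau\simeq(c\sigma_0\tau)^\gamma\,\tilde\sigma/\sigma_0$ at large $\tau$. For a thick nucleus, then,
\begin{equation}
\lim_{Y\to\infty}R\simeq\frac{(c\,\sigma_0T)^\gamma}{1+\gamma}.
\end{equation}
At fixed $r$ the first moment grows as $T^{3/2}$, where the AGK rules give $T$.

Finally we return to the infrared sensitivity stressed in \cite{S}. On color--invariant operators,
\[
\cL_zX=-(1-z)\,\sigma_0\frac{C}{2C_F}\,X+\cL_z^hX .
\]
Here $C$ is the total Casimir operator, and $\cL_z^h$ is $\cL_z$ with $D_{ij}$ replaced by $-\sigma(\br_{ij})/2C_F$. Put $z=e^{-\theta/\sigma_0T}$ and let $\sigma_0T\to\infty$ at fixed $T\sigma(\br_{ij})$, which describes partons separated by the inverse saturation momentum. Then
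\begin{equation}
G\to\Big\langle\psi\Big|\exp\Big[T\cL_1^h-\theta\,\frac C{2C_F}\Big](1)\Big|\psi\Big\rangle .
\end{equation}
The right side is continuous at $\theta=0$, so it is the Laplace transform of a limiting distribution of $k/\sigma_0T$. It does not contain $\sigma_0$. For such projectiles, at any $N$, the soft parameter sets the scale of the multiplicity, and the shape of the distribution is fixed by the cross sections of small dipoles.

\end{document}
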